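# Direct limits in add M and Add M by generators and relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positselski, Příhoda and Trlifaj described the direct limits of modules in $\operatorname{add}M$ by flat modules, and those in $\operatorname{Add}M$ by contramodules. We derive both descriptions from one computation with generators and relations. The proof is self-contained and uses only the definitions from contramodule theory. We also give a short proof of their application to Prüfer-type modules, without its noetherian and countability hypotheses. Finally, we show that the two classes of direct limits can differ, which answers their Problem 1.

## 1. Introduction

Let $R$ be a ring, $M$ a right $R$-module, and $S=\operatorname{End}_R(M)$, acting on the left. Write $\operatorname{Add}M$ for the class of direct summands of direct sums of copies of $M$, and $\operatorname{add}M$ for the summands of finite such sums. Write $\varinjlim\mathcal C$ for the class of direct limits, over directed posets, of modules in $\mathcal C$.

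The main theorem of [PPT], announced in its abstract, is the following.

**Theorem** ([PPT, Theorems 3.3 and 9.2]). *Let $R$ and $M$ be arbitrary.*

**(a)** *The class $\varinjlim\operatorname{add}M$ consists of the modules isomorphic to $F\otimes_SM$, where $F$ is a flat right $S$-module.*

**(b)** *Give $S$ the finite topology. The class $\varinjlim\operatorname{Add}M$ consists of the modules isomorphic to a contratensor product $F\odot_SM$, where $F$ is a direct limit of projective right $S$-contramodules, taken in the category of contramodules.*

### The known proof

To my knowledge, the only previous proof is the one in [PPT], which treats the two parts separately.

Part (a) uses a lemma that rebuilds a direct system so as to remove direct summands [PPT, Lemma 1.1]. It then translates maps into matrices and cites the Govorov–Lazard theorem [Go, La].

Part (b) is deduced from a theorem of Positselski and Šťovíček [PS, Theorem 7.1 and Proposition 7.3], which is obtained through the theory of additive monads. That theorem supplies:

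- a contramodule structure on $\operatorname{Hom}_R(M,N)$ for every module $N$;
- an adjunction between $-\odot_SM$ and $\operatorname{Hom}_R(M,-)$;
- the fact that this adjunction restricts to an equivalence between $\operatorname{Add}M$ and the projective contramodules.

The deduction also uses the cocompleteness of the category of contramodules.

### What is new

We show that the direct limits on the two sides of the theorem have the same generators and relations. A direct calculation (Lemma 1) then gives both inclusions in both parts.

No adjoint functor is constructed. The required limits of contramodules are written down, so their existence needs no separate theorem. Direct summands need no separate lemma, because they only contribute further relations of the same form.

Two ingredients are old. The translation of maps into matrices is the elementary observation underlying [Dr], [PS] and [PPT]. Lemma 2 is the Govorov–Lazard theorem. It is the case $M=R$ of (a), so it cannot be avoided, and we prove it too.

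Sections 2–4 contain the whole proof. Section 5 gives the two additional results mentioned in the abstract.

## 2. Definitions

We write out the definitions of [PPT, §9] on elements.

Call a family $(s_x)_{x\in X}$ in $S$ **null** if each $m\in M$ is killed by all but finitely many $s_x$. The finite topology has the annihilators of finite subsets of $M$ as a base at zero, so "null" means exactly "convergent to zero". The sum of a null family is the endomorphism $m\mapsto\sum_xs_xm$. Let $[[X]]S$ be the set of formal sums $\sum_xxs_x$ with $(s_x)$ null.

A **contramodule** is a set $C$ with a unital and associative evaluation map $[[C]]S\to C$. Thus $\sum_xc_xs_x\in C$ is defined for all $c_x\in C$ and all null $(s_x)$, equal elements $c_x$ being collected by adding their coefficients. The axioms are $c\cdot1=c$ and

$$\sum_y\Big(\sum_xc_xs_{xy}\Big)r_y=\sum_xc_x\Big(\sum_ys_{xy}r_y\Big),\tag{1}$$

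whenever $(r_y)$ and each column $(s_{xy})_x$ are null. Finite sums make $C$ a right $S$-module. Morphisms are the maps preserving all the sums.

The axioms say that $[[X]]S$ is **free** on $X$: a map $x\mapsto c_x$ extends uniquely to the morphism $\sum xs_x\mapsto\sum c_xs_x$. Every contramodule is the image of a free one, and morphisms from free ones lift along surjections. Hence, as for modules, the **projective** contramodules are the retracts of free ones.

The **contratensor product** $C\odot_SM$ is the quotient of the right $R$-module $C\otimes_{\mathbb Z}M$ by the relations

$$\Big(\sum_xc_xs_x\Big)\odot m=\sum_xc_x\odot s_xm.\tag{2}$$

The sum on the right is finite.

These definitions can be repeated with "finitely supported" in place of "null". Contramodules then become right $S$-modules, $[[X]]S$ becomes the free module $S^{(X)}$, and $\odot_S$ becomes $\otimes_S$. We call this the **module version**.

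## 3. Proof of the theorem

A family $(s_x)$ is null exactly when $m\mapsto(s_xm)_x$ takes values in the direct sum $M^{(X)}$. So we may identify

$$[[X]]S=\operatorname{Hom}_R(M,M^{(X)}),$$

with $x\in X$ acting as the $x$-th inclusion. Sums in $[[X]]S$ are then computed pointwise:

$$\Big(\sum_yf_yr_y\Big)(m)=\sum_yf_y(r_ym).\tag{3}$$

In the module version we have $S^{(X)}\subseteq\operatorname{Hom}_R(M,M^{(X)})$, with equality for finite $X$, and (3) still holds.

### Presentations

Given $T\subseteq[[X]]S$, let $K$ be the set of all sums $\sum_{t\in T}ts_t$ with $(s_t)$ null. By (1), $K$ is closed under contramodule sums. By (3), these sums are additive in the $f_y$, so they descend to the quotient group

$$\langle X\mid T\rangle:=[[X]]S/K.$$

This quotient is therefore a contramodule. A morphism out of it is the same as a morphism out of $[[X]]S$ that kills $T$. Put $TM=\sum_{t\in T}t(M)\subseteq M^{(X)}$.

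**Lemma 1.** *There is an isomorphism of $R$-modules*

$$\langle X\mid T\rangle\odot_SM\;\cong\;M^{(X)}/TM.$$

*The same holds in the module version.*

*Proof.* Write $\bar f$ for the class of $f\in[[X]]S$. By (3), every element of $K$ maps $M$ into $TM$. Hence

$$\alpha(\bar f\odot m)=f(m)+TM$$

does not depend on the representative $f$. By (3) again it respects (2), so $\alpha$ is a well-defined $R$-linear map.

In the other direction, define $\beta$ on $M^{(X)}$ by $\beta((m_x)_x)=\sum_x\bar x\odot m_x$. For $f=\sum xs_x$, relation (2) gives

$$\beta(f(m))=\sum_x\bar x\odot s_xm=\bar f\odot m.$$

Thus $\beta$ kills $TM$, and the induced map on $M^{(X)}/TM$ is inverse to $\alpha$. The argument applies verbatim in the module version. ∎

### Matrix systems

A **matrix** from $X$ to $Y$ is a family $a=(a(x))_{x\in X}$ of elements of $[[Y]]S=\operatorname{Hom}_R(M,M^{(Y)})$. It has two readings. It is the same as an $R$-linear map $M^{(X)}\to M^{(Y)}$, and also the same as a contramodule morphism $[[X]]S\to[[Y]]S$. By (3), the second reading is $f\mapsto a\circ f$, so composition agrees in the two readings.

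A **matrix system** consists of a directed poset $I$, disjoint sets $X_i$ for $i\in I$, and matrices $a_{ji}$ from $X_i$ to $X_j$ for $i\le j$, such that

$$a_{kj}a_{ji}=a_{ki}\qquad(i\le j\le k).$$

We do not require $a_{ii}=1$. The condition makes $a_{ii}$ idempotent, and the images of the $a_{ii}$ form a direct system under the maps $a_{ji}$. The first reading thus gives a direct system $(D_i)$ in $\operatorname{Add}M$. The second gives a direct system $(P_i)$ of projective contramodules.

*Every direct system $(C_i,f_{ji})$ of either kind arises in this way, up to isomorphism.* Indeed, write $C_i$ as a retract of $M^{(X_i)}$, respectively of $[[X_i]]S$, with inclusion $u_i$ and retraction $v_i$. Then take $a_{ji}=u_jf_{ji}v_i$.

### Proof of (b)

Fix a matrix system and put

$$X=\bigcup_iX_i,\qquad T=\{\,x-a_{ji}(x):i\le j,\ x\in X_i\,\}\subseteq[[X]]S.$$

In either reading, and for any target $Z$, the following data are equivalent:

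1. a compatible family of morphisms $h_i:\operatorname{Im}a_{ii}\to Z$;
2. morphisms $g_i$ from $M^{(X_i)}$, respectively $[[X_i]]S$, to $Z$, with $g_ja_{ji}=g_i$ for all $i\le j$;
3. one morphism $M^{(X)}\to Z$ killing $TM$, respectively one morphism $[[X]]S\to Z$ killing $T$.

To pass from 1 to 2, put $g_i=h_ia_{ii}$. Restriction to $\operatorname{Im}a_{ii}$ is the inverse operation, because the case $j=i$ of 2 says that $g_ia_{ii}=g_i$. Items 2 and 3 impose the same equations on each $x\in X$.

By the universal property of a direct limit, both limits therefore exist, and

$$\varinjlim D_i=M^{(X)}/TM,\qquad\varinjlim P_i=\langle X\mid T\rangle.$$

Lemma 1 now gives

$$\varinjlim D_i\;\cong\;\big(\varinjlim P_i\big)\odot_SM.\tag{4}$$

As the matrix system varies, $(D_i)$ runs through all direct systems in $\operatorname{Add}M$, and $(P_i)$ runs through all direct systems of projective contramodules. This proves both inclusions in (b). ∎

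### Proof of (a)

Run the same argument in the module version, with every $X_i$ finite. Now $(D_i)$ runs through all direct systems in $\operatorname{add}M$, and $(P_i)$ runs through all direct systems of finitely generated projective $S$-modules. Formula (4) becomes

$$\varinjlim D_i\cong\big(\varinjlim P_i\big)\otimes_SM.$$

By Lemma 2 below, the modules $\varinjlim P_i$ are exactly the flat ones. ∎

## 4. The Govorov–Lazard step

The following proof combines Villamayor's flatness criterion (see [Ch]) with Lazard's use of spare generators [La].

**Lemma 2** ([Go, La]). *Over any ring $S$, a right module $F$ is flat if and only if it is a direct limit of finitely generated projective modules.*

*Proof.* Such a limit is flat, because direct limits of modules are exact and commute with tensor products.

Conversely, let $F$ be flat. Put $X=F\times\mathbb N$ and $P=S^{(X)}$. Let $p:P\to F$ send $(f,n)$ to $f$, and let $K=\ker p$. Let $U$ be the set of endomorphisms $u$ of $P$ with $pu=p$. It is closed under composition, its members map $K$ into $K$, and it contains the shift $\sigma:(f,n)\mapsto(f,n+1)$.

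*Each finite set $E\subseteq K$ is killed by some $u\in U$.* First take one element $k=\sum xs_x\in K$, and let $L=\sum Ss_x$. By flatness, $F\otimes_SL\to F$ is injective. So $\sum x\otimes s_x\in P\otimes_SL$ maps to zero in $F\otimes_SL$, and hence comes from $K\otimes_SL$. Multiplying out gives $k=\sum k_xs_x$ with $k_x\in K$. Then $u(x)=x-k_x$ defines a member of $U$ killing $k$. Now use induction: if $u$ kills $E$ and $u'$ kills $u(k)$, then $u'u$ kills $E\cup\{k\}$.

*Each finite set $E\subseteq K$ lies in a finitely generated direct summand $H$ of $P$ with $H\subseteq K$.* Choose $u\in U$ killing $E$, and a finite $Y\subseteq X$ with $E\subseteq S^{(Y)}$. Replacing $u$ by $\sigma^nu$ for large $n$, we may assume $u(Y)\subseteq S^{(X\setminus Y)}$. Let $H\subseteq K$ be generated by the elements $y-u(y)$ for $y\in Y$. Then $P=H\oplus S^{(X\setminus Y)}$, and $e=e-u(e)\in H$ for every $e\in E$.

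Consider the pairs $(Z,H)$, where $H$ is any finitely generated summand of $P$ contained in $K$, and $Z\subseteq X$ is finite with $H\subseteq S^{(Z)}$. By the preceding paragraph, these pairs are directed by inclusion and the modules $H$ exhaust $K$. The modules $S^{(Z)}$ exhaust $P$. Therefore

$$F\cong P/K=\varinjlim S^{(Z)}/H.$$

Each $H$ is also a summand of $S^{(Z)}$, so each term is finitely generated and projective. ∎

This completes the proof of the theorem.

## 5. Comparing the two classes

### Prüfer-type modules

The next result is proved in [PPT, Propositions 5.7 and 5.8] when $R$ is left noetherian and $W$ is countable. That proof uses part (b), the theory of flat contramodules and the Artin–Rees lemma. Neither these tools nor the two hypotheses are needed. Tensoring with $Q/R$, as below, is a standard device from Matlis's theory [Ma].

**Proposition 3.** *Let $R$ be any ring and $W$ any multiplicative set of central elements. Put $Q=W^{-1}R$ and $M=\operatorname{coker}(R\to Q)$. Then $\varinjlim\operatorname{add}M=\varinjlim\operatorname{Add}M$.*

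*Proof.* Replacing $R$ by its image in $Q$ changes neither class, so assume $R\subseteq Q$. The localization $Q$ is flat on both sides. Hence $M=Q/R$ has flat dimension at most one. Also $M\otimes_RQ=0$.

Let $N\in\varinjlim\operatorname{Add}M$. Both properties pass to $N$, since Tor commutes with direct sums and direct limits. As $N$ is a quotient of some $M^{(X)}$, there is an exact sequence

$$0\to F\to V\to N\to0,\qquad V=Q^{(X)}.$$

Then $\operatorname{Tor}_1^R(F,-)\cong\operatorname{Tor}_2^R(N,-)=0$, so $F$ is flat. Tensoring the sequence with $Q$ gives $F\otimes_RQ\cong V\otimes_RQ\cong V$, compatibly with the maps from $F$. Thus

$$F\otimes_RM\cong\operatorname{coker}(F\to F\otimes_RQ)\cong V/F\cong N.$$

By Lemma 2, write $F=\varinjlim P_i$ with $P_i$ finitely generated projective. Then $N\cong\varinjlim(P_i\otimes_RM)$ lies in $\varinjlim\operatorname{add}M$. The reverse inclusion is trivial. ∎

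### The classes can differ

Problem 1 of [PPT] asks whether $\varinjlim\operatorname{add}M=\varinjlim\operatorname{Add}M$ for every module $M$. I know of no earlier answer. The following example shows that flat modules cannot replace the contramodules in (b).

**Proposition 4.** *There are a ring $R$ and an $R$-module $M$ with $\varinjlim\operatorname{add}M\ne\varinjlim\operatorname{Add}M$.*

*Proof.* Fix an uncountable set $\Lambda$. A *diagram* $D$ consists of abelian groups and homomorphisms

$$D'\to D_\lambda\to D''\qquad(\lambda\in\Lambda),$$

with $D'$ and $D''$ independent of $\lambda$. Diagrams are the representations of a quiver. Let $R$ be its path ring over $\mathbb Z$, with an identity adjoined and vertex idempotents $e_v$. Diagrams form the full subcategory of $R$-modules $V$ with $V=\sum_vVe_v$. This subcategory is closed under direct sums, summands and direct limits, all computed vertex by vertex.

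Call $D$ *exact* if every sequence $0\to D'\to D_\lambda\to D''\to0$ is exact. Put

$$A=(\mathbb Z\xrightarrow{1}\mathbb Z\to0),\qquad B=(0\to\mathbb Z\xrightarrow{1}\mathbb Z),\qquad M=A\oplus B.$$

Every diagram in $\operatorname{add}M$ is exact and consists of finitely generated groups.

Choose a free resolution $0\to G\to E\to\mathbb Q\to0$ of the abelian group $\mathbb Q$. It does not split. Define an exact diagram $N$ by

$$N'=G^{(\Lambda)},\qquad N_\lambda=E\oplus G^{(\Lambda\setminus\{\lambda\})},\qquad N''=\mathbb Q.$$

The first map includes the $\lambda$-th copy of $G$ in $E$ and is the identity on the other copies. The second is the projection to $E$ followed by $E\to\mathbb Q$.

*We have $N\in\varinjlim\operatorname{Add}M$.* The preimages of the subgroups $\frac1{n!}\mathbb Z\subseteq\mathbb Q$ form an increasing chain of exact subdiagrams with union $N$. Lift $1/n!$ separately to each $N_\lambda$. This identifies the $n$-th subdiagram with $A^{(X)}\oplus B$, where $X$ is a basis of $N'$. So each subdiagram lies in $\operatorname{Add}M$.

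*We have $N\notin\varinjlim\operatorname{add}M$.* Suppose that $N=\varinjlim D_i$ with $D_i\in\operatorname{add}M$. The kernels of the maps $D_i''\to\mathbb Q$ are finitely generated. So we can choose $i_1\le i_2\le\cdots$ such that the image of $D''_{i_n}$ in $\mathbb Q$ contains $1/n!$, and the kernel of $D''_{i_n}\to\mathbb Q$ maps to zero in $D''_{i_{n+1}}$.

Put $L=\varinjlim_nD_{i_n}$. Then $L$ is exact, $L'$ is countable, and the natural map $L\to N$ induces an isomorphism $L''\cong\mathbb Q$. Since $\Lambda$ is uncountable, there is a $\lambda$ such that the image of $L'$ in $G^{(\Lambda)}$ has zero $\lambda$-th coordinate.

For this $\lambda$, the composite $L_\lambda\to N_\lambda\to E$ kills $L'$. It therefore induces a map $\mathbb Q\cong L_\lambda/L'\to E$, which is a section of $E\to\mathbb Q$. This is a contradiction. ∎

The example also answers the question in [PPT, §10] about condition (C-GL2), which says that every direct limit of projective contramodules is a direct limit of finitely generated projective contramodules. By (b), $N\cong F\odot_SM$ for a direct limit $F$ of projective contramodules. If $F$ were a direct limit of finitely generated projective contramodules, then (4), with all $X_i$ finite, would put $N$ in $\varinjlim\operatorname{add}M$. So (C-GL2) fails for this $S$.

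## References

**[Ch]** S. U. Chase, *Direct products of modules*, Trans. Amer. Math. Soc. 97 (1960), 457–473.

**[Dr]** A. Dress, *On the decomposition of modules*, Bull. Amer. Math. Soc. 75 (1969), 984–986.

**[Go]** V. E. Govorov, *On flat modules* (Russian), Sibirsk. Mat. Zh. 6 (1965), 300–304.

**[La]** D. Lazard, *Autour de la platitude*, Bull. Soc. Math. France 97 (1969), 81–128.

**[Ma]** E. Matlis, *Cotorsion modules*, Mem. Amer. Math. Soc. 49 (1964).

**[PPT]** L. Positselski, P. Příhoda and J. Trlifaj, *Closure properties of $\varinjlim\mathcal C$*, J. Algebra 606 (2022), 30–103; arXiv:2110.13105.

**[PS]** L. Positselski and J. Šťovíček, *The tilting–cotilting correspondence*, Int. Math. Res. Not. IMRN 2021, 189–274; arXiv:1710.02230.
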